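\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.6cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fy}{\mathfrak y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Euler equations in Triebel-Lizorkin spaces]{The exact range of well-posedness of the Euler equations in the Triebel-Lizorkin spaces}
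\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Triebel-Lizorkin spaces $F^s_{p,q}(\R^d)$, with $d\ge2$, $s\in\R$, $0<p<\infty$ and $0<q\le\infty$, in which the incompressible Euler equations are well-posed in the sense of Hadamard. They are the spaces that embed into the Lipschitz class and satisfy $q<\infty$ and $p>d/(d+1)$. The positive part extends a theorem of Guo and Li \cite{GL} to the quasi-Banach range. It rests on a pointwise majorant for the dyadic blocks along particle trajectories.
\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible Euler equations in $\R^d$, $d\ge2$:
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \dv u=0,\qquad u(0,x)=u_0(x).
\end{equation}
Here $u$ is the velocity, $P$ is the pressure, and $u_0$ is divergence free.

Local solvability is known in many spaces that control the Lipschitz norm. For Sobolev spaces it goes back to Kato \cite{Ka} and Kato and Ponce \cite{KP}. The critical Besov spaces were treated in \cite{Vi98,PP,Ch04}, and continuous dependence in them was proved in \cite{GLY}. Without such control there are several negative results. Bourgain and Li \cite{BL} proved strong ill-posedness in critical Sobolev and Besov spaces for $d=2,3$; see also \cite{EJ}. Luo \cite{Luo} proved norm inflation in $H^s(\R^3)$ for $0<s<5/2$. Bounded weak solutions are not unique \cite{DLS}. In the plane, Vishik \cite{Vi18} proved non-uniqueness with $L^p$ vorticity and an external force. The force was recently removed by Choi \cite{Choi}, Coiculescu \cite{Co}, and Hou, Qin, Song and Zhang \cite{HQSZ}.

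In the Triebel-Lizorkin scale, existence and uniqueness were studied by Chae \cite{Ch02,Ch03} and by Chen, Miao and Zhang \cite{CMZ}. Guo and Li \cite{GL} proved well-posedness, including continuous dependence, when
\[
s>1+\tfrac dp,\quad 1<p,q<\infty,\qquad\text{or}\qquad s\ge d+1,\quad p=1,\quad 1\le q<\infty.
\]
Zhang and Yan \cite{ZY} added the case $q=1<p$, and obtained continuity in weaker norms for $q=\infty$. In $F^{d+1}_{1,\infty}$ the solution stays bounded \cite{PH} but need not be continuous in time \cite{Pak}. All these works assume $p,q\ge1$. Their estimates move the norm inside a time integral, which is not possible for a quasi-norm.

The aim of this paper is to find the exact range of indices in which the theorem of Guo and Li holds. Let $D(R)$ be the set of divergence free fields with $\|u_0\|_{F^s_{p,q}}\le R$. A \emph{weak solution} is a locally square integrable distributional solution of \eqref{euler}. For $u_0\in H^\infty=\bigcap_kH^k$, the \emph{classical solution} is the maximal solution in $H^\infty$. We say that \eqref{euler} is \emph{well-posed} in $F^s_{p,q}$ if there are $R,T>0$ such that:
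\begin{itemize}
\item[(W1)] each $u_0\in D(R)$ has exactly one weak solution $S_T(u_0)\in C([0,T];F^s_{p,q})$;
\item[(W2)] for $u_0\in D(R)\cap H^\infty$, it agrees with the classical solution while both are defined;
\item[(W3)] the map $S_T:D(R)\to C([0,T];F^s_{p,q})$ is continuous.
\end{itemize}
Our main result is the following.

\begin{thm}\label{main}
Let $d\ge2$, $s\in\R$, $0<p<\infty$ and $0<q\le\infty$. The Euler equations are well-posed in $F^s_{p,q}(\R^d)$ if and only if
\begin{equation}\label{range}
p>\frac d{d+1},\qquad q<\infty,\qquad\text{and}\qquad\Big(s>1+\frac dp\quad\text{or}\quad s=1+\frac dp,\ p\le1\Big).
\end{equation}
In this range $R$ is arbitrary, one can take $T=c/R$, and the following hold.
\begin{itemize}
\item[(1)] (Boundedness) If $X$ is the flow of $u=S_T(u_0)$, then
\[
\|u\|_{L^\infty_TF^s_{p,q}}\le\Big\|\sup_{0\le t\le T}2^{js}|\Delta_ju(t,X(t,\alpha))|\Big\|_{L^p_\alpha\ell^q_j}\le C\|u_0\|_{F^s_{p,q}}.
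\]
\item[(2)] (Continuation) The solution extends to $C([0,T^*);F^s_{p,q})$, where either $T^*=\infty$ or $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$. It depends continuously on $u_0$ on each compact subinterval. If $d=2$, then $T^*=\infty$.
\end{itemize}
\end{thm}

\begin{rem}
The last condition in \eqref{range} says that $F^s_{p,q}$ embeds into the Lipschitz class \cite{ST}. To our knowledge, well-posedness is new whenever $p<1$ or $q<1$. This includes the critical spaces $F^{1+d/p}_{p,q}$ with $d/(d+1)<p<1$, and so the local Hardy-Sobolev spaces $F^{1+d/p}_{p,2}$. Necessity was known in special cases, such as those quoted above. Here it is proved for all indices and dimensions.
\end{rem}

\begin{rem}
Well-posedness fails in different ways. For $p\le d/(d+1)$, a smooth compactly supported datum leaves the space at once. For $q=\infty$ in the Lipschitz range, part (1) holds but continuity in time fails. For $s=1+d/p$ with $p>1$ there is norm inflation. For $s<1+d/p$ and $d\ge3$ there is norm inflation or non-uniqueness. For $s<1+2/p$ and $d=2$, the classical solution map has no continuous extension. We omit $p=\infty$ because constants belong to $F^s_{\infty,q}$, so the solutions $u=g(t)$, $P=-g'(t)\cdot x$ already violate (W1).
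\end{rem}

For the positive part we do not estimate norms in time. Instead we dominate $|\Delta_ju(t,X(t,\alpha))|$ by a function $V_j(\alpha)$ independent of $t$. It is a pointwise version of a frequency envelope \cite{Tao}. Continuous dependence then follows by dominated convergence, without the Bona-Smith argument of \cite{GL}.

The negative part adapts known mechanisms. These are instantaneous spreading \cite{DS,BM}, the large deformation argument of \cite{BL,EJ}, geometric optics \cite{FV}, and the mixing of a passive component \cite{BT,Luo}. In the plane, norm inflation cannot cover every case, because the $L^p$ norms of the vorticity are conserved. There we need a non-uniqueness mechanism. We do not claim planar non-uniqueness as new: see \cite{Choi,Co,HQSZ}, whose results concern vorticity in Lebesgue spaces. We need smooth data that converge in $F^s_{p,q}$ for any $s<1+2/p$ and $p>2/3$, so we include a self-contained construction. As in \cite{Co}, it starts from a radial steady flow.

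We now fix the notation. The constants $c,C>0$ may change from line to line, and $B(R)$ is the ball of radius $R$ about the origin. Let $\varphi$ be smooth, radial, equal to $1$ on $B(5/4)$, and supported in $B(3/2)$. Put $\Delta_0=\varphi(D)$ and $\Delta_j=\varphi(2^{-j}D)-\varphi(2^{1-j}D)$ for $j\ge1$. Then
\[
\|f\|_{F^s_{p,q}}=\big\|\,\|2^{js}\Delta_jf\|_{\ell^q(j\ge0)}\big\|_{L^p},\qquad
\|f\|_{B^s_{p,q}}=\big\|2^{js}\|\Delta_jf\|_{L^p}\big\|_{\ell^q(j\ge0)}.
\]
We often write $F$ for $F^s_{p,q}$. The Leray projector is $\mathbb P$, and $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$.

Section \ref{aux} contains the auxiliary estimates, and Theorem \ref{main} is proved in Section \ref{pf}. The planar construction is given in the appendix.

\section{Auxiliary results}\label{aux}

Let $v=(v_j)_{j\ge0}$ be a sequence of functions. Denote by $v_j^\sharp$ the function equal to $\sup_Q|v_j|$ on each dyadic cube $Q$ of side $2^{-j}$. We set
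\[
\|v\|_{\ff^s_{p,q}}=\big\|\,\|2^{js}v_j^\sharp\|_{\ell^q}\big\|_{L^p},\qquad
\|v\|_{\fb^s_{p,q}}=\big\|2^{js}\|v_j^\sharp\|_{L^p}\big\|_{\ell^q}.
\]

\begin{lem}\label{known}
Let $s\in\R$, $0<p<\infty$ and $0<q\le\infty$. Then $\|(\Delta_jf)\|_{\ff^s_{p,q}}\sim\|f\|_{F^s_{p,q}}$ and $\|(\Delta_jf)\|_{\fb^s_{p,q}}\sim\|f\|_{B^s_{p,q}}$. If $0<p_0<p<p_1<\infty$ and $s_i=s-d/p+d/p_i$, then
\begin{equation}\label{JF}
\fb^{s_0}_{p_0,p}\hookrightarrow\ff^s_{p,q}\hookrightarrow\fb^{s_1}_{p_1,p}.
\end{equation}
\end{lem}

The first assertion follows from Peetre's maximal inequality \cite{Tr83}. The second is the discrete form of the Jawerth-Franke embeddings \cite{Vy}.

\begin{lem}\label{bump}
Let $s\ge0$, $d/(d+1)<p<\infty$ and $0<q\le\infty$. There is an integer $n$ such that, for all $\Lambda\ge1$,
\[
\|(\nabla G)(\Lambda\,\cdot)\|_{F^s_{p,q}}\le C\Lambda^{s-d/p}\Big(\sum_{\nu\in\mathbb Z^d}\|G\|^p_{C^n(\nu+[0,1]^d)}\Big)^{1/p}.
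\]
\end{lem}

\begin{proof}
We may assume that $\Lambda=2^k$. Split $G$ by a partition of unity at unit scale. The gradients of the pieces, dilated by $\Lambda$, are multiples of smooth atoms of level $k$ with mean zero. Since $d(1/p-1)_+-s<1$, the atomic decomposition of $B^s_{p,\min(p,q)}$ requires no further moments \cite[Theorem 13.8]{Tr97}. This gives the bound in $B^s_{p,\min(p,q)}\hookrightarrow F^s_{p,q}$.
\end{proof}

We use the Cauchy theory in one Besov space as a known result; see \cite{Vi98,Ch04,GLY} and \cite[Chapter 7]{BCD}.

\begin{prop}\label{besov}
Let $2\le r<\infty$ and $Y=B^{1+d/r}_{r,1}$. Each divergence free $u_0\in Y$ has a unique maximal solution $u\in C([0,T^*);Y)$, and $\|u(t)\|_Y\le C\|u_0\|_Y$ for $t\le c/\|u_0\|_Y<T^*$. If $u_0^n\to u_0$ in $Y$ and $T<T^*$, then $u^n$ exists on $[0,T]$ for large $n$, and $u^n\to u$ in $C([0,T];Y)$.

If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty}dt=\infty$. If $d=2$, then $T^*=\infty$. For $u_0\in H^\infty$, $u$ is the classical solution, and it continues as long as its vorticity stays bounded.
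\end{prop}

In the next two propositions we assume \eqref{range}, except that $q=\infty$ is allowed. Fix a finite $r>\max(p,2)$ with $1/p+1/r<1+1/d$. Write $\ff=\ff^s_{p,q}$ and $\fy=\fb^{1+d/r}_{r,1}$. By \eqref{JF} with $p_1=r$,
\[
\ff\hookrightarrow\fy,\qquad F\hookrightarrow Y.
\]
This is where we use $p\le1$ when $s=1+d/p$. Fix $L>(d+1)/\min(1,p,q)$ and put
\[
w_0(x)=(1+|x|)^{-d-1},\qquad w_j(x)=2^{jd}(1+2^j|x|)^{-L}\quad(j\ge1).
\]
For nonnegative sequences $v,v'$ define
\[
(\cK v)_j=\sum_{|k-j|\le1}w_j*v_k,\qquad \cH(v,v')_j=2^j\sum_{k\ge j-5}w_j*(v_kv_k').
\]

\begin{prop}\label{KH}
For $\mathfrak x=\ff$ and for $\mathfrak x=\fy$,
\[
\|\cK v\|_{\mathfrak x}\le C\|v\|_{\mathfrak x},\qquad \|\cH(v,v')\|_{\mathfrak x}\le C\|v\|_{\mathfrak x}\|v'\|_{\fy}.
\]
\end{prop}

\begin{proof}
The weight $w_j$ changes by a bounded factor over distances $O(2^{-j})$. Hence, for $k\ge j-5$,
\begin{equation}\label{cubes}
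(w_j*v_k)^\sharp(x)\le C\,w_j*v_k^\sharp(x)\le C\sum_Q|Q|\,w_j(x-x_Q)\sup_Qv_k.
\end{equation}
On the left the supremum is over cubes of side $2^{-j}$. On the right $Q$ runs over the dyadic cubes of side $2^{-k}$, with centres $x_Q$. We claim that
\begin{equation}\label{young}
\|(w_j*v_k)^\sharp\|_{L^\nu}\le C2^{(k-j)d(1/\nu-1)_+}\|v_k^\sharp\|_{L^\nu}\qquad\text{for }\nu>\tfrac d{d+1}.
\end{equation}
For $\nu\ge1$ this is Young's inequality. For $\nu<1$, raise \eqref{cubes} to the power $\nu$ term by term and integrate. The condition on $\nu$ ensures that $w_0\in L^\nu$. Both estimates in $\fy$ follow from \eqref{young} with $\nu=r$ and from $\|v'_k\|_{L^\infty}\le C2^{-k}\|v'\|_{\fy}$.

Consider $\cK$ on $\ff$. The component $j=0$ is covered by \eqref{young} with $\nu=p$. For $j\ge1$, choose $d/L<\nu<\min(1,p,q)$. The $\nu$-th power of \eqref{cubes} gives
\[
(w_j*v_k)^\sharp\le C\big[\mathcal M\big((v_k^\sharp)^\nu\big)\big]^{1/\nu},\qquad|k-j|\le1,
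\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. The Fefferman-Stein inequality \cite{FS} in $L^{p/\nu}(\ell^{q/\nu})$ now yields the bound.

For $\cH$, take $1/p_0=1/p+1/(2r)$ and $1/p_1=1/p-1/(2r)$. Then $d/(d+1)<p_0<p<p_1$, $1/p_0=1/p_1+1/r$ and $s_0=s_1+d/r$. By \eqref{JF}, the numbers $\gamma_k=2^{ks_1}\|v_k^\sharp\|_{L^{p_1}}$ satisfy $\|\gamma\|_{\ell^p}\le C\|v\|_{\ff}$. H\"older's inequality gives
\[
\|(v_kv'_k)^\sharp\|_{L^{p_0}}\le2^{-k(s_0+1)}\gamma_k\|v'\|_{\fy}.
\]
Put $\nu=\min(1,p_0)$ and $\beta=s_0+1-d(1/p_0-1)_+>0$. By \eqref{young},
\[
2^{js_0}\|\cH(v,v')_j^\sharp\|_{L^{p_0}}\le C\|v'\|_{\fy}\Big(\sum_{k\ge j-5}\big(2^{-(k-j)\beta}\gamma_k\big)^\nu\Big)^{1/\nu}.
\]
Take the $\ell^p$ quasi-norm in $j$ and apply the first embedding in \eqref{JF}.
\end{proof}

The next estimate replaces the Moser and commutator inequalities of \cite{GL}.

\begin{prop}\label{comm}
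Let $u\in C([0,T];Y)$ solve \eqref{euler}, with $\|u(t)\|_Y\le M$. Put $u_j=\Delta_ju$ and $\mathbf u=(|u_j|)_{j\ge0}$. Then, pointwise,
\[
|(\partial_t+u\cdot\nabla)u_j|\le C\big(M\cK\mathbf u+\cH(\mathbf u,\mathbf u)\big)_j.
\]
\end{prop}

\begin{proof}
We must estimate $u\cdot\nabla u_j-\Delta_j\mathbb P\dv(u\otimes u)$. Let $u_{<k}=\sum_{l\le k-4}u_l$, which is zero for $k\le3$. Bony's decomposition reads
\[
\dv(u\otimes u)=\sum_{|k-l|\le3}\dv(u_k\otimes u_l)+\sum_k\big(u_k\cdot\nabla u_{<k}+u_{<k}\cdot\nabla u_k\big).
\]
The kernel of $\Delta_j\mathbb P\dv$ is bounded by $C2^jw_j$. For $j=0$ this follows by a dyadic decomposition of the symbol, which gives the bound
\[
C\sum_{l\le0}2^{l(d+1)}(1+2^l|x|)^{-d-2}\le Cw_0(x).
\]
In the first sum only $k,l\ge j-5$ contribute, and $|u_k||u_l|\le|u_k|^2+|u_l|^2$. So this sum is controlled by $\cH(\mathbf u,\mathbf u)_j$.

In the second sum only $|k-j|\le1$ contribute, and then $j\ge3$. The two products have the same divergence, so
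\[
\mathbb P\big(u_k\cdot\nabla u_{<k}+u_{<k}\cdot\nabla u_k\big)=(2\mathbb P-I)(u_k\cdot\nabla u_{<k})+u_{<k}\cdot\nabla u_k.
\]
After applying $\Delta_j$, the first term on the right is at most $CM\,w_j*|u_k|$. What remains to be estimated is
\[
\sum_{|k-j|\le1}\Big((u-u_{<k})\cdot\nabla\Delta_ju_k+\int\big(u_{<k}(x)-u_{<k}(y)\big)\cdot\nabla h_j(x-y)\,u_k(y)\,dy\Big),
\]
where $h_j$ is the kernel of $\Delta_j$. Since $\|u-u_{<k}\|_{L^\infty}\le CM2^{-k}$ and $\|\nabla u_{<k}\|_{L^\infty}\le CM$, this is at most $CM(\cK\mathbf u)_j$.
\end{proof}

The last auxiliary result is proved in the appendix.

\begin{prop}\label{cascade}
Let $d=2$. There are $A>1$ and a radial $\psi\in C_c^\infty$ with the following property. For every sufficiently small $\ell>0$ there are a constant $C_\ell$, a smooth function $\psi_1$ that is $O(|x|^{-3})$ together with all its derivatives, and test functions $f_k\in C_c^\infty$ orthogonal to all radial functions. If
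\[
\bar u^n=\sum_{k=0}^n(A\ell)^k(\nabla^\perp\psi)(x/\ell^k),\qquad u_0^n=\bar u^n+(A\ell)^n(\nabla^\perp\psi_1)(x/\ell^n),
\]
then the classical solution $u^n$ with datum $u_0^n$ satisfies
\begin{equation}\label{trigger}
\sup_{0\le t\le C_\ell A^{-k}}\Big|\int f_k\curl u^n(t)\,dx\Big|\ge1\qquad\text{for all }0\le k\le n.
\end{equation}
\end{prop}

\section{Proof of the main result}\label{pf}

\subsection{Sufficiency}
In Steps 1 and 2 we also allow $q=\infty$.

\smallskip
\noindent\emph{Step 1. A majorant.} Let $T\le c/M$ with $c$ small. Let $V^0\in\ff$ be nonnegative, with $\|V^0\|_{\fy}\le M$. We claim that there is $V$ with $\|V\|_{\ff}\le C\|V^0\|_{\ff}$ and the following property. Every solution $u\in C([0,T];Y)$ with $\|u(t)\|_Y\le M$ and $|\Delta_ju_0|\le V_j^0$ satisfies
\begin{align}
|\Delta_ju(t,X(t,\alpha))|&\le V_j(\alpha),\label{maj}\\
2^{js}\|\Delta_ju(t,X(t,\cdot))-\Delta_ju_0\|_{L^p}&\le CMt\|V^0\|_{\ff}.\label{lip}
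\end{align}

The maps $X(t,\cdot)$ preserve measure, and they and their inverses are $2$-Lipschitz. Thus $w_j(X(t,\alpha)-X(t,\beta))\le Cw_j(\alpha-\beta)$. Put $v_j(t,\alpha)=|\Delta_ju(t,X(t,\alpha))|$, so that $\|v(t)\|_{\fy}\le CM$. Integrating Proposition \ref{comm} along trajectories gives
\begin{equation}\label{lagr}
|\Delta_ju(t,X(t,\cdot))-\Delta_ju_0|\le C_0\int_0^t\big(M\cK v+\cH(v,v)\big)_j\,d\tau.
\end{equation}
Define an increasing sequence by
\[
V^{n+1}=V^0+C_0T\big(M\cK V^n+\cH(V^n,V^n)\big).
\]
By Proposition \ref{KH} and induction, $\|V^n\|_{\fy}\le2M$ and $\|V^n\|_{\ff}\le C\|V^0\|_{\ff}$ if $c$ is small. By monotone convergence, the limit $V$ obeys the same bounds and
\[
V=V^0+C_0T\big(M\cK V+\cH(V,V)\big).
\]
Subtracting this from \eqref{lagr}, we see that $z=(v-V)_+$ satisfies
\[
z(t)\le C_0\int_0^t\big(M\cK z+\cH(z,v+V)\big)\,d\tau.
\]
Since $\|\cdot\|_{\fy}$ is a norm, we get $\sup_t\|z\|_{\fy}\le CTM\sup_t\|z\|_{\fy}$. Hence $z=0$, which is \eqref{maj}. Inserting \eqref{maj} in \eqref{lagr} gives \eqref{lip}.

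\smallskip
\noindent\emph{Step 2. Boundedness and persistence.} Let $u_0\in D(R)$, and let $u$ be the solution from Proposition \ref{besov}. Apply Step 1 with $V_j^0=|\Delta_ju_0|$ and $M=CR$. As $X$ preserves measure, \eqref{maj} gives part (1).

For any $T'<T^*$, we can instead take $M=C\sup_{[0,T']}\|u\|_Y$ and proceed in steps of length $c/M$. Therefore $u\in L^\infty([0,T'];F)$. Since $F\hookrightarrow Y$, uniqueness and (W2) follow from Proposition \ref{besov}. The same is true of the statements about $T^*$.

\smallskip
\noindent\emph{Step 3. Continuity.} Now let $q<\infty$. Suppose that $u_0^n\to u_0$ in $F$, and let $T'<T^*$. Then $u^n\to u$ in $C([0,T'];Y)$. Put $M=C(1+\sup_{[0,T']}\|u\|_Y)$ and $T=\min(T',c/M)$. We show that $u^n(t_n)\to u(t)$ in $F$ whenever $t_n\to t$ in $[0,T]$. It suffices to do so along a subsequence.

Choose the subsequence so that $\sum_n\|u_0^n-u_0\|_F^{\min(1,p,q)}$ is small. Then
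\[
V_j^0=|\Delta_ju_0|+\sum_n|\Delta_j(u_0^n-u_0)|
\]
is admissible in Step 1. So a single $V\in\ff$ dominates $u$ and all $u^n$, each along its own flow. Particles move a distance at most $CMT\le1$.

Consider the part of the quasi-norm of $u^n(t_n)$, or of $u(t)$, that comes from the set $\{j>J\}\cup\{|x|>J\}$. It is bounded by the part of $\|V\|_{\ff}$ that comes from $\{j>J\}\cup\{|\alpha|>J-1\}$. This tends to zero as $J\to\infty$, because $p,q<\infty$. On the complementary set, $\Delta_ju^n(t_n)\to\Delta_ju(t)$ uniformly. This proves the convergence.

The choice $u_0^n=u_0$ gives $u\in C([0,T];F)$. The general case then gives $u^n\to u$ in $C([0,T];F)$. Repeating the argument, we reach $T'$. This completes the proof of sufficiency and of part (2).

\subsection{Necessity}
Suppose that \eqref{euler} is well-posed in $F$. By (W2) and continuity at zero, there is $\delta>0$ such that classical solutions satisfy
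\begin{equation}\label{NB}
\|u_0\|_F\le\delta\quad\Longrightarrow\quad\|u(t)\|_F\le1\quad\text{for }t<\min(T,T^*).
\end{equation}
Steps 4--8 exclude all indices that violate \eqref{range}.

\smallskip
\noindent\emph{Step 4. The case $p\le d/(d+1)$.} Take a divergence free $u_0\in C_c^\infty\cap D(R)$ such that $\int u_0\otimes u_0$ is not a multiple of the identity. For small $t>0$, the same is true of $G=\int_0^t\int u\otimes u$, where $u$ is the classical solution. As $\xi\to0$,
\[
\hat u(t,\xi)=\hat u_0(\xi)-i\Big(G\xi-\frac{\xi\cdot G\xi}{|\xi|^2}\,\xi\Big)+o(|\xi|).
\]
The bracket is homogeneous of degree one and is not linear. Hence $\hat u(t)$ is not differentiable at $0$, and $u(t)$ is not $O(|x|^{-d-2})$.

The vorticity has compact support. So $u(t)$ is harmonic outside a ball, and has there an expansion in homogeneous terms of negative integer degree. The leading term must have degree at least $-d-1$. By the mean value property, $\Delta_0u(t)-u(t)$ decays rapidly. Since $(d+1)p\le d$, it follows that $\Delta_0u(t)\notin L^p$. This contradicts (W2). From now on, $p>d/(d+1)$.

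\smallskip
\noindent\emph{Step 5. The case where only $q<\infty$ fails in \eqref{range}.} Let $\chi\ne0$ be a real Schwartz function with spectrum in $B(1)$. For small $\eps>0$, put
\[
u_0=\eps\nabla^\perp\sum_{j\ge10}2^{-j(s+1)}\chi(x)\sin(2^jx_1).
\]
The $j$-th term is $\Delta_ju_0$, so $u_0\in D(R)$. The first component $\beta$ of $u_0$ is small and not identically zero. Since $F\hookrightarrow Y$, the solution is the one in Step 2.

Let $t_j=2^{-j}$. By \eqref{lip} and preservation of measure,
\[
\|u(t_j)-u_0\|_F\ge c\,2^{js}\|\Delta_ju_0(X(t_j,\cdot))-\Delta_ju_0\|_{L^p}-Ct_j.
\]
We have $2^j(X(t_j,\alpha)-\alpha)\to u_0(\alpha)$ uniformly. So the second component of the function $2^{js}(\Delta_ju_0(X(t_j,\alpha))-\Delta_ju_0(\alpha))$ is
\[
-2\eps\chi(\alpha)\sin\big(\beta(\alpha)/2\big)\sin\big(2^j\alpha_1+\beta(\alpha)/2\big)+o(1).
\]
Since $\chi$ is analytic, $\chi\sin(\beta/2)\not\equiv0$. Thus the $L^p$ quasi-norm does not tend to zero, and $u\notin C([0,T];F)$.

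\smallskip
\noindent\emph{Step 6. The case $s=1+d/p$, $p>1$.} We first show that there is $K$ such that every classical solution with $\|u_0\|_F\le c\delta$ satisfies
\begin{equation}\label{deform}
|\nabla X(t,\alpha)|+|(\nabla X(t,\alpha))^{-1}|\le K\qquad\text{for }t<\min(T,T^*).
\end{equation}

Fix such a time $t_1$, a point $\alpha_0$ and a unit vector $\xi_0$. Put $\Phi=\xi_0\cdot X^{-1}$, $\xi=\nabla\Phi$ and $D_t=\partial_t+u\cdot\nabla$. With $(\nabla u)_{ij}=\partial_ju_i$, we have $D_t\xi=-(\nabla u)^T\xi$. Consider the amplitude equation
\[
D_tb=-(\nabla u)b+2\,\frac{\xi\cdot(\nabla u)b}{|\xi|^2}\,\xi.
\]
It preserves the condition $b\cdot\xi=0$. The compression of its matrix to $\xi^\perp$ has trace $\xi\cdot(\nabla u)\xi/|\xi|^2=-D_t\log|\xi|$. So it multiplies $(d-1)$-dimensional volumes in $\xi^\perp$ by $1/|\xi|$.

Let $\xi_1=\xi(t_1,X(t_1,\alpha_0))$. There is then a unit vector $b_0\perp\xi_0$ whose evolution along this trajectory has length at least $|\xi_1|^{-1/(d-1)}$ at time $t_1$. Take $b(0)=\chi b_0$, where $\chi$ is smooth, supported close to $\alpha_0$, and $\|\chi\|_{L^p}=1$. Define the divergence free field
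\[
W=\lambda^{-s-1}\dv\Big(\frac{b\otimes\xi-\xi\otimes b}{|\xi|^2}\sin\lambda\Phi\Big)=\lambda^{-s}b\cos\lambda\Phi+O(\lambda^{-s-1}).
\]
The expression $D_tW+W\cdot\nabla u$ is a gradient up to $O(\lambda^{-s-1})$. Also $W\cdot\nabla W=O(\lambda^{-2s})$, because $b\cdot\xi=0$. The errors have a fixed compact support.

Interpolating between $L^p$ and $W^{n,p}$, with an integer $n>s$, gives $\limsup_{\lambda\to\infty}\|W(0)\|_F\le C$. Here $C$ is independent of all the choices made. Moreover $W(0)\to0$ in $B^{1+d/r}_{r,1}$ for $r>\max(p,2)$. Let $\eps=c\delta$. For large $\lambda$, the classical solution $\tilde u$ with datum $u_0+\eps W(0)$ therefore exists on $[0,t_1]$, and $\|\tilde u(t_1)\|_F\le1$ by \eqref{NB}. Since $\nabla(u+\eps W)$ is uniformly bounded, the energy estimate yields
\[
\|\tilde u-u-\eps W\|_{L^2}=O(\lambda^{-s-1}).
\]

Let $\mathrm D_h^n$ be the $n$-th difference with step $h=\pi\xi_1/(\lambda|\xi_1|^2)$. On compact sets, up to an error tending to zero in measure,
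\[
\lambda^s\mathrm D_h^n\tilde u(t_1)=\eps\,b\,\Re\Big(\big(e^{i\pi\xi\cdot\xi_1/|\xi_1|^2}-1\big)^ne^{i\lambda\Phi}\Big).
\]
If the support of $\chi$ is small, the $L^p$ norm of the right side is at least $c\eps|\xi_1|^{-1/(d-1)}$ for large $\lambda$. On the other hand, $F\hookrightarrow B^s_{p,\infty}$ gives $\|\mathrm D_h^n\tilde u(t_1)\|_{L^p}\le C|h|^s$. Hence
\[
|\xi_1|^{s-1/(d-1)}\le C/\eps.
\]
Since $s>1$ and $\xi_1=(\nabla X(t_1,\alpha_0))^{-T}\xi_0$, this bounds $(\nabla X)^{-1}$. As $\det\nabla X=1$, \eqref{deform} follows. By Cauchy's formula the vorticity stays bounded, so $T^*\ge T$.

We now contradict \eqref{deform}. Write $x=(x',x_d)$ and $\rho=|x'|$. We use axisymmetric flows without swirl, whose vorticity form is $\omega(\rho,x_d)\,d\rho\wedge dx_d$. For $d=2$ this means flows symmetric under $x_1\mapsto-x_1$. The quantity $\omega/\rho^{d-2}$ is transported.

Let $\omega_*\ne0$ be smooth, compactly supported in $\{\rho>0,\ x_d\ne0\}$, odd in $x_d$, and nonnegative for $x_d>0$. Its velocity $U$ belongs to $W^{n,p_0}$ for all $n$ and all $p_0>1$. Put
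\[
u_0=a\sum_{k=1}^N2^{-k}U(2^kx).
\]
Fix $1<p_0<p$. We have $2^{j(1+d/p_0)}\|\Delta_j(2^{-k}U(2^k\cdot))\|_{L^{p_0}}\le C2^{-|j-k|}$. By \eqref{JF}, $\|u_0\|_F\le CaN^{1/p}$. So \eqref{deform} applies if $a$ is a small multiple of $\delta N^{-1/p}$.

The flow preserves the axis, the hyperplane $\{x_d=0\}$ and the origin. By \eqref{deform}, it changes $\rho$, $|x_d|$ and $|x|$ by bounded factors. The Biot-Savart law then gives
\[
-\partial_du_d(t,0)=c_d\int\frac{\rho\,x_d}{|x|^{d+2}}\,\omega(t)\,dx\ge c_K\int\frac{\rho\,x_d}{|x|^{d+2}}\,\omega(0)\,dx=c_K'aN.
\]
By symmetry $\nabla u(t,0)$ is diagonal, so $\partial_dX_d(t,0)\le e^{-c_K'aNt}$. Since $aN\to\infty$ as $N\to\infty$, this contradicts \eqref{deform}.

\smallskip
\noindent\emph{Step 7. The case $s<1+d/p$, $d\ge3$.} Suppose first that $s<0$, or that $s=0$ and $q\ge2$. We apply \cite[Proposition 2]{DLS} to the zero subsolution. It gives a weak solution, weakly continuous in $L^2$, such that for every $t\in[0,T]$
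\[
|u(t,x)|^2=t(T-t)\mathbf 1_{B(1)}(x)\qquad\text{for a.e. }x.
\]
This solution is continuous in $L^{\max(p,2)}$. On functions supported in $B(1)$, that norm controls the quasi-norm of $F$. So (W1) fails for $u_0=0$.

Suppose now that $s>0$, or that $s=0$ and $q<2$. Use polar coordinates $(\rho,\phi)$ for $y\in\R^2$. Fix $h\in C_c^\infty((1,4))$ with $h=1$ on $[2,3]$. For real $\zeta\in C_c^\infty((0,5))$, put $\Theta_\zeta=h(\rho)\cos(\phi-\zeta(\rho))$. Let $[\,\cdot\,]$ denote the quasi-norm of $F^s_{p,q}$ with the term $j=0$ omitted. We claim that, on $\R^2$,
\begin{equation}\label{unb}
\sup_\zeta\,[\Theta_\zeta]=\infty.
\end{equation}

Otherwise the $\Theta_\zeta$ are bounded in $F^0_{p,q_0}$ for some $q_0<2$. Since $\Theta_\zeta+\Theta_{-\zeta}=2h\cos\zeta\cos\phi$, we get
\[
\|h(\rho)f(\rho)\cos\phi\|_{F^0_{p,q_0}}\le C\|f\|_{L^\infty}\qquad\text{for all smooth }f.
\]
These spaces are invariant under smooth cutoffs and smooth changes of variables \cite{Tr83}. Hence $\|\chi_0(y)f(y_1)\|_{F^0_{p,q_0}}\le C\|f\|_{L^\infty}$ for a fixed nonzero $\chi_0\in C_c^\infty$. Take the Riesz product
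\[
f=\prod_{n=1}^J\big(1+iJ^{-1/2}\cos2^{ln}y_1\big),\qquad\|f\|_{L^\infty}\le2.
\]
As $l\to\infty$, we have $|\Delta_{ln}(\chi_0f)|\ge J^{-1/2}|\chi_0\cos2^{ln}y_1|-o(1)$ for $1\le n\le J$. Also $\sum_n|\cos2^{ln}y_1|^{q_0}\ge\sum_n\cos^2(2^{ln}y_1)\ge J/4$ on a fixed proportion of any given ball. Thus $J^{1/q_0-1/2}\le C$ for all $J$, which is false. This proves \eqref{unb}.

Write $x=(y,z)\in\R^2\times\R^{d-2}$. Let $\chi=\chi(\eps z)$, where $\chi\in C_c^\infty$ equals $1$ on $B(1)$. For a large constant $M$, put
\[
\vartheta=M\chi\,h(\rho)\sin\big(\phi-t\chi\zeta(\rho)\big),\qquad
\bar u=\big((\chi\zeta-\partial_{z_1}\vartheta)\,y^\perp,\ \partial_\phi\vartheta,\ 0,\dots,0\big).
\]
This field is divergence free, and $\partial_t\vartheta+\chi\zeta\partial_\phi\vartheta=0$. With the pressure $-\chi^2\int_\rho^\infty\rho'\zeta(\rho')^2d\rho'$, it solves \eqref{euler} for $0\le t\le1$ up to an error that is $O(\eps)$ with all derivatives. The error is supported in $B(5)\times B(C/\eps)$, so it is $O(\eps^{1/2})$ in $W^{2,2d}$.

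Let $u$ be the classical solution with datum $\bar u(0)$, and put $w=u-\bar u$. All derivatives of $\bar u$ are bounded uniformly in $\eps$. The usual energy estimate gives
\[
\frac d{dt}\|w\|_{W^{2,2d}}\le C_{\zeta,M}\big(\|w\|_{W^{2,2d}}+\|w\|_{W^{2,2d}}^2+\eps^{1/2}\big).
\]
For the pressure we have used $\dv(\bar u\cdot\nabla w)=\dv(w\cdot\nabla\bar u)$ and $\dv(w\cdot\nabla w)=\operatorname{tr}(\nabla w)^2$. Thus $u$ exists on $[0,1]$ for small $\eps$, and $\|w\|_{L^\infty}\to0$ as $\eps\to0$.

For each $j$, it follows that $\Delta_ju_3(1)\to M\Delta_j\Theta_\zeta(y)$ uniformly on $\{|\eps z|\le1/2\}$. Hence, for small $\eps$,
\[
[u(1)]\ge cM\eps^{-(d-2)/p}[\Theta_\zeta].
\]
Next, $\partial_\phi\vartheta=\dv_y(\vartheta y^\perp)$, and $\zeta y^\perp$ has a compactly supported stream function. So each component of $u(0)$ is a sum of first derivatives of functions supported in $B(5)\times B(C/\eps)$. If $M$ is large in terms of $\zeta$, their $C^n$ norms are at most $CM$. Lemma \ref{bump} gives
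\[
\|u(0,2^k\cdot)\|_F\le CM\eps^{-(d-2)/p}2^{k(s-d/p)},\qquad k\ge0,
\]
with $C$ independent of $\zeta$.

Consider the solution $\mu u(\mu2^kt,2^kx)$, where $\mu=\delta\,C^{-1}M^{-1}\eps^{(d-2)/p}2^{-k(s-d/p)}$. Its datum has quasi-norm at most $\delta$. At time $(\mu2^k)^{-1}$, its quasi-norm is at least $c\delta[\Theta_\zeta]$. This time tends to zero as $k\to\infty$, because $s<1+d/p$. By \eqref{unb}, we have contradicted \eqref{NB}.

\smallskip
\noindent\emph{Step 8. The case $s<1+2/p$, $d=2$.} In Proposition \ref{cascade}, choose $\ell$ so small that $\gamma=A\ell^{1+2/p-\max(s,0)}<1$. We apply Lemma \ref{bump} with smoothness $\max(s,0)$. It applies to $\psi_1$ because $3p>2$. The $k$-th term of $\bar u^n$ has quasi-norm $O(\gamma^k)$ in $F$, and $\|u_0^n-\bar u^n\|_F=O(\gamma^n)$. So $\bar u^n$ and $u_0^n$ converge in $F$ to the same limit.

For small $\mu>0$, both $\mu\bar u^n$ and $\mu u_0^n$ lie in $D(R)$. Circular flows are steady. By (W2) and (W3),
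\[
\mu u^n(\mu t)-\mu\bar u^n\to0\qquad\text{in }C([0,T];F).
\]
Fix $k$ with $C_\ell A^{-k}\le\mu T$. Since $\curl\bar u^n$ is radial, it is orthogonal to $f_k$. This contradicts \eqref{trigger} and completes the proof of Theorem \ref{main}.\qed

\appendix

\section{A cascade of unstable rings}

We prove Proposition \ref{cascade}. The flow $\bar u^n$ consists of nested unstable rings, and the smaller rings evolve faster. Each ring, as it becomes unstable, excites the next larger one. The choice of $A$ close to $1$ makes this excitation nearly resonant. It then dominates whatever the smaller rings do afterwards.

Let $(\rho,\phi)$ be polar coordinates, $z=x_1+ix_2$, and $\cA=\{1/2<\rho<2\}$. Write $v[g]=\nabla^\perp\Delta^{-1}g$. We call a function or a vector field \emph{symmetric} if it is invariant under the rotation by $2\pi/m$. Let $H$ be the space of symmetric complex $L^2$ functions vanishing outside $\cA$. For $U=\zeta(\rho)x^\perp$ and $\Omega=\curl U$, put
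\[
Lg=-U\cdot\nabla g-v[g]\cdot\nabla\Omega,\qquad\mm(g)=\int g\,\bar z^m\,dx.
\]
The following ring is obtained by smoothing a piecewise constant vorticity, as in \cite{CFMS}.

\begin{lem}\label{ring}
There are $m\ge3$ and a smooth $U=\zeta(\rho)x^\perp$, supported in $\{|\rho-1|\le1/8\}$, with the following properties.
\begin{itemize}
\item[(i)] $L$ has an eigenvalue $\lambda$ with $\sigma=\Re\lambda>0$. It has a smooth eigenfunction $g_*$, which is a radial function times $e^{im\phi}$ and is supported in the same annulus.
\item[(ii)] There is a functional $a(g)=\int g\,\Phi_*(\rho)e^{-im\phi}dx$, with $\Phi_*$ smooth, such that $a(g_*)=1$ and $a(Lg)=\lambda a(g)$.
\item[(iii)] For real $g\in H$, the function $g^\perp=g-2\Re(a(g)g_*)$ satisfies $\|e^{\tau L}g^\perp\|_{L^2}\le Ce^{\sigma\tau/4}\|g^\perp\|_{L^2}$ for $\tau\ge0$.
\item[(iv)] $\mm(g_*)\ne0$ and $a\big(\nabla^\perp(\rho^{-m}e^{im\phi})\cdot\nabla\Omega\big)\ne0$.
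\end{itemize}
\end{lem}

\begin{proof}
Let $\eps=1/m$ and $y=m\log\rho$. Take a smooth probability density $\chi$ supported in $(-1,1)$, and put
\[
\mu(y)=\sum_{i=-1}^1\frac{\omega_i}{\eps}\chi\Big(\frac{y-i}\eps\Big),\qquad\omega_{\mp1}=e^{\pm\eps},\quad\omega_0=-e^\eps-e^{-\eps}.
\]
Since $\int\mu=\int e^{2\eps y}\mu=0$, the equation $Z''+2\eps Z'=\mu$ has a solution supported in $[-2,2]$. It converges uniformly to $(1-|y|)_+$ as $m\to\infty$. Set $\zeta(\rho)=Z(y)$, so that $\rho\Omega'(\rho)=m^2\mu(y)$.

The operator $L$ vanishes on radial functions. On $g=\rho^{-2}f(y)e^{inm\phi}$ with $n\ge1$, it acts as
\[
f\mapsto-inm\,(Zf+\mu\,G_n*f),\qquad G_n(y)=\frac{e^{-n|y|}}{2n}.
\]
Negative $n$ are obtained by conjugation. If $-inmc$ is an eigenvalue with $c\notin\R$, then $\Psi=G_n*f$ solves Rayleigh's equation
\begin{equation}\label{ray}
-\Psi''+n^2\Psi+\frac\mu{Z-c}\Psi=0,\qquad f=-\frac{\mu\Psi}{Z-c}.
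\end{equation}

We first exclude large $n$. Multiply \eqref{ray} by $\bar\Psi$ and integrate. The imaginary part shows that $\int\mu_+|\Psi|^2|Z-c|^{-2}$ and $\int\mu_-|\Psi|^2|Z-c|^{-2}$ are equal. For large $m$, we have $Z\le1/4$ on the support of $\mu_+$ and $Z\ge3/4$ on that of $\mu_-$. So $|Z-c|\ge1/4$ on one of these sets, and both integrals are at most $C\|\Psi\|_{L^\infty}^2$. By the Cauchy-Schwarz inequality,
\[
2n\|\Psi\|_{L^\infty}^2\le\int\big(|\Psi'|^2+n^2|\Psi|^2\big)\le C\|\Psi\|_{L^\infty}^2.
\]
Thus $n\le n_0$, with $n_0$ independent of $m$.

Now let $n\le n_0$. Generalized eigenfunctions with $c\notin\R$ have the form $f=\mu h$. They correspond bijectively to those of the operator $h\mapsto Zh+G_n*(\mu h)$ on $L^2(|\mu|dy)$. Rescaling the three layers, we regard this as an operator on $L^2(\chi\,dy;\mathbb C^3)$. As $m\to\infty$, it converges in norm to
\[
(h_i)\mapsto\Big(\delta_{i0}h_i+\sum_j\omega_j^0\,G_n(i-j)\int h_j\chi\,dy\Big),\qquad\omega^0=(1,-2,1).
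\]
On functions of mean zero, the limit has the real spectrum $\{0,1\}$. On constants it is a $3\times3$ matrix. The odd vector $(1,0,-1)$ has a real eigenvalue. On even vectors the matrix is
\[
\frac1{2n}\begin{pmatrix}1+e^{-2n}&-2e^{-n}\\2e^{-n}&2n-2\end{pmatrix}.
\]
Its discriminant has the sign of $(2n-3-e^{-2n})^2-16e^{-2n}$. This is negative for $n=1$ and positive for $n\ge2$.

By perturbation theory, for large $m$ there is an algebraically simple eigenvalue $\lambda=-imc$ in the mode $n=1$, with $\Im c$ bounded below. Apart from it and its conjugate in the mode $n=-1$, all eigenvalues of $L$ have real part at most $\sigma/8$. Fix such an $m$. Formula \eqref{ray} gives (i). The function $\Psi/(Z-c)$ is a left eigenfunction. Its pairing with $f$ is nonzero by simplicity, which gives (ii).

The operator $L$ is a compact perturbation of the skew-adjoint operator $-\zeta\partial_\phi$. So the essential growth bound of $e^{\tau L}$ is at most zero, and (iii) follows from \cite[Proposition IV.2.12 and Theorem V.3.1]{EN}.

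By \eqref{ray}, the two numbers in (iv) are nonzero multiples of $\int e^yf\,dy$ and $\int e^{-y}f\,dy$. If one of them vanished, then $\Psi=G_1*f$ would vanish on a half-line. By uniqueness for \eqref{ray}, it would vanish identically.
\end{proof}

The next lemma is a standard nonlinear estimate; compare \cite{BGS}.

\begin{lem}\label{one}
Let $g(\tau)\in H$ be real, smooth and compactly supported in $\cA$. Let $b$ be a smooth symmetric field on $\overline\cA$. Suppose that
\[
\partial_\tau g+(U+w)\cdot\nabla g+w\cdot\nabla\Omega=0,\qquad w=v[g]+b.
\]
Put $N=\|g\|_{W^{1,\infty}}$ and $B=\|b\|_{C^1(\cA)}$. There is $\eta_0>0$ such that, while $N,B\le\eta_0$,
\begin{align}
\big|\partial_\tau a(g)-\lambda a(g)+a(b\cdot\nabla\Omega)\big|&\le CN(N+B),\label{e1}\\
\|g^\perp(\tau)\|_{L^2}&\le Ce^{\sigma\tau/4}N(0)+C\int_0^\tau e^{\sigma(\tau-\tau')/4}(B+N^2)\,d\tau',\label{e2}\\
N(\tau)&\le Ce^{\sigma\tau/2}N(0)+C\int_0^\tau e^{\sigma(\tau-\tau')/2}(|a(g)|+B)\,d\tau'.\label{e3}
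\end{align}
If $\sigma_1>\sigma$ and $N,B$ stay below a constant depending on $\sigma_1$, then also
\begin{equation}\label{e4}
N(\tau)\le Ce^{\sigma_1\tau}N(0)+C\int_0^\tau e^{\sigma_1(\tau-\tau')}B\,d\tau'.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_\tau g=Lg-b\cdot\nabla\Omega-w\cdot\nabla g$. Lemma \ref{ring} and Duhamel's formula give \eqref{e1} and \eqref{e2}.

Put $Q=|g|+|\partial_\phi g|+\eps|\partial_\rho g|$. The operator $U\cdot\nabla$ commutes with $\partial_\phi$, and its commutator with $\partial_\rho$ is $\pm\zeta'\partial_\phi$. So the derivative of $Q$ along the trajectories of $U+w$ is at most $C\eps Q+C\|w\|_{C^1(\cA)}$. By interpolation, $\|w\|_{C^1(\cA)}\le B+\eps'N+C_{\eps'}\|g\|_{L^2}$. Choosing $\eps$ and then $\eps'$ small, we obtain
\[
N(\tau)\le Ce^{\sigma\tau/4}N(0)+C\int_0^\tau e^{\sigma(\tau-\tau')/4}(\|g\|_{L^2}+B)\,d\tau'.
\]
Insert $\|g\|_{L^2}\le C|a(g)|+\|g^\perp\|_{L^2}$ and \eqref{e2}. Absorbing $N^2\le\eta_0N$ by Gronwall's inequality gives \eqref{e3}. For \eqref{e4}, insert instead Duhamel's formula with $\|e^{\tau L}\|\le Ce^{\sigma\tau}$, and absorb $N^2$ in the same way.
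\end{proof}

\begin{proof}[Proof of Proposition \ref{cascade}]
We first choose $\eta$ small and $K$ large, depending only on $U$. Then we choose $A>1$ close to $1$, and finally $\ell$ small. The constants $C$ depend only on $U$ and $m$. The symbol $o(1)$ refers to $\ell\to0$, uniformly in all indices. Define $\delta\le1/100$, $\kappa$ and $\theta$ by
\[
A^{-1}=1-5\delta,\qquad\kappa=A\ell^{m+2},\qquad\theta=\kappa^{1-\delta}.
\]
Let $\psi$ be the compactly supported stream function of $U$, and put $\psi_1=2K\kappa\,\Delta^{-1}\Re g_*$. Then $\psi_1$ and its derivatives are $O(|x|^{-m})$.

\smallskip
\noindent\emph{Step 1. The induction.} Consider the solution with datum $u_0^{\bar n}$. Its vorticity is $\sum_{k\le\bar n}\omega_k$, where each ring $\omega_k$ is transported by the full velocity. Each $\omega_k$ is symmetric, has mean zero, and satisfies $\|\omega_k\|_{L^\infty}\le CA^k$ and $\|\omega_k\|_{L^1}\le CA^k\ell^{2k}$. Write
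\[
\omega_k(t,x)=A^k(\Omega+g_k)(A^kt,x/\ell^k).
\]
While $g_k$ is supported in $\cA$, it solves the equation of Lemma \ref{one}. Its field $b_k$ is the rescaled velocity of the other rings. Denote the corresponding quantities by $a_k=a(g_k)$, $N_k$ and $B_k$. We say that $(\mathrm H_n)$ holds at a given time if:
\begin{itemize}
\item[(a)] $|a_n|\ge K\kappa$;
\item[(b)] $N_k\le\theta^{n+1-k}$ for $k\le n$;
\item[(c)] $\Omega+g_k$ is supported in $\{|\rho-1|\le\frac18+\theta^{(n+1-k)/2}\}$ for $k\le n$, and $\omega_k$ is supported in $B(2\ell^{n+1})$ for $k>n$.
\end{itemize}
Clearly $(\mathrm H_{\bar n})$ holds at $t=0$.

Assume that $(\mathrm H_n)$ holds at time $t_0$. From now on we regard all quantities as functions of $\tau=A^n(t-t_0)$. Put
\[
E=|a_n(0)|e^{\sigma\tau},\qquad\cE=E+\kappa^{1-2\delta}e^{(1-3\delta)\sigma\tau},
\]
and define $\tau_*$ by $E(\tau_*)=\eta$. Then $c\eta/\theta\le e^{\sigma\tau_*}\le1/\kappa$. On $[0,\tau_*]$,
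\begin{equation}\label{env}
\cE\le2\eta,\qquad\cE\le2\kappa^{-2\delta}E,\qquad\theta e^{\sigma\tau/2}\le\kappa^\delta\cE.
\end{equation}
We shall prove that $|a_n(\tau_*)|\ge\eta/2$, and that $(\mathrm H_{n-1})$ holds at $\tau_*$ if $n\ge1$. We use a continuity argument on $[0,\tau_*]$, with the assumptions
\begin{equation}\label{boot}
\begin{gathered}
|a_n|\le2E,\qquad N_n\le\eta_0,\qquad N_k\le\theta^{n-k}\cE\quad(k<n),\\
\operatorname{supp}(\Omega+g_k)\subset\{|\rho-1|\le\tfrac14\}\quad(k\le n),\qquad\operatorname{supp}\omega_k\subset B(\ell^{n+1/2})\quad(k>n).
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Step 2. Interactions.} Let $g$ be real and symmetric, with mean zero. Outside a disc containing its support,
\begin{equation}\label{multi}
\Delta^{-1}g=-\frac1{2\pi}\sum_{l\ge1}\frac1{lm}\Re\Big(\bar z^{-lm}\int g\,\bar z^{lm}\,dx\Big).
\end{equation}
If $g$ is supported in $\cA$, then $\Delta^{-1}g$ is harmonic and symmetric near the origin. So $|\nabla^iv[g]|\le C\|g\|_{L^1}\rho^{m-1-i}$ for $\rho\le1/4$ and $i=0,1$. The unperturbed velocity $U$ vanishes outside its annulus.

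The rings $k>n$ produce a velocity of size at most $C\sum_{k>n}(A\ell)^k$. In $B(\ell^{n+1/2})$, the other rings produce at most $C\sum_{k\le n}A^k\ell^{-k}|x|^2$, because $m\ge3$. Both bounds are at most $CA^n\ell^{n+1}$. So the rings $k>n$ stay in $B(\ell^{n+1}(2+C\tau))$. As $\tau_*\le C\log(1/\ell)$, this improves the last assumption in \eqref{boot}.

By \eqref{multi} and the interior estimate, for $k\le n$,
\begin{equation}\label{Bk}
B_k\le C\sum_{j<k}N_j+C\sum_{k<j\le n}\kappa^{j-k}N_j+C\kappa^{n+1-k}(1+\tau)^m.
\end{equation}

\smallskip
\noindent\emph{Step 3. The ring $n$.} By \eqref{env}, \eqref{boot} and \eqref{Bk},
\[
B_n\le C\kappa^{1/2}E+C\kappa e^{\sigma\tau/4}\le CE.
\]
Hence \eqref{e3} gives
\[
N_n\le C\theta e^{\sigma\tau/2}+CE\le C\cE,\qquad N_n^2\le C\kappa^{1/2}E+CE^2.
\]
In particular $N_n<\eta_0$ if $\eta$ is small. Put $\eps_0=K^{-1}+\eta$. Since $\kappa^{1/2}\tau_*=o(1)$, \eqref{e1} and \eqref{e2} yield
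\[
|a_n-e^{\lambda\tau}a_n(0)|\le C\eps_0E,\qquad\|g_n^\perp\|_{L^2}\le C\eps_0E+C\theta e^{\sigma\tau/2}.
\]
If $\eps_0$ is small, then $E/2\le|a_n|\le3E/2$. Moreover,
\begin{equation}\label{signal}
\mm(g_n)=\mm(g_*)e^{\lambda\tau}a_n(0)+O(\eps_0E)+o(1)\cE.
\end{equation}

\smallskip
\noindent\emph{Step 4. The larger rings.} For $k<n$, \eqref{Bk} now gives $B_k\le C\kappa^\delta\theta^{n-k}\cE$. Apply \eqref{e4} with $\sigma_1=A(1-4\delta)\sigma>\sigma$. The time variable of ring $k$ is $A^{k-n}\tau$. So its growth rate in $\tau$ is at most $(1-4\delta)\sigma$, while $\cE$ grows at least at the rate $(1-3\delta)\sigma$. Therefore
\[
N_k\le C\theta^{n-k}\big(\theta e^{(1-4\delta)\sigma\tau}+\delta^{-1}\kappa^\delta\cE\big)=o(1)\,\theta^{n-k}\cE.
\]
Since $U$ has no radial component, the rescaled radial displacement of a particle in ring $k\le n$ is at most
\[
C\int_0^{\tau_*}(N_k+B_k)\,d\tau\le C\eta\,\theta^{n-k}.
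\]
We have now improved every assumption in \eqref{boot}, so they all hold on $[0,\tau_*]$. We have also proved $|a_n(\tau_*)|\ge\eta/2$, and conditions (b) and (c) of $(\mathrm H_{n-1})$ at time $\tau_*$.

\smallskip
\noindent\emph{Step 5. Resonance.} It remains to check (a) when $n\ge1$. By \eqref{multi}, the field $b_{n-1}$ equals
\[
-\frac\kappa{2\pi m}\nabla^\perp\Re\big(\mm(g_n)\rho^{-m}e^{im\phi}\big)
\]
up to an error whose $C^1$ norm is at most
\[
C\kappa\ell^mN_n+C\kappa^2(1+\tau)^m+C\theta^2\cE=o(1)\kappa\cE.
\]
The right side of \eqref{e1} for this ring is also $o(1)\kappa\cE$. By Lemma \ref{ring}(iv) and \eqref{signal}, there is $\beta\ne0$, depending only on $U$ and $m$, such that
\[
A\,\partial_\tau a_{n-1}=\lambda a_{n-1}+\kappa\big(\beta e^{\lambda\tau}a_n(0)+O(\eps_0E)+o(1)\cE\big).
\]

We solve this equation up to $\tau_*$. The initial value contributes at most $C\theta^2e^{\sigma\tau_*/A}\le C\kappa^{1+3\delta}$. The main term contributes
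\[
\kappa\beta a_n(0)\,\frac{e^{\lambda\tau_*}-e^{\lambda\tau_*/A}}{\lambda(A-1)},\qquad\text{of modulus}\quad\frac{\kappa|\beta|\eta}{|\lambda|(A-1)}(1+o(1)).
\]
The last two terms contribute at most $C\kappa\eps_0\eta/(A-1)+o(\kappa)$. For small $\eps_0$, we conclude that
\[
|a_{n-1}(\tau_*)|\ge\frac{\kappa|\beta|\eta}{2|\lambda|(A-1)}-o(\kappa).
\]
This is at least $K\kappa$ if $A$ is close enough to $1$. The induction is complete.

The stage with index $n$ lasts at most $A^{-n}\sigma^{-1}\log(1/\kappa)$ in the original time. So the stage with index $k$ ends before time $C_\ell A^{-k}$, whatever $\bar n$ is. At that moment $|a_k|\ge\eta/2$, and no other ring meets $\ell^k\cA$. Choose a radial $\chi_1\in C_c^\infty(\cA)$ equal to $1$ on $\{|\rho-1|\le1/4\}$. Then \eqref{trigger} holds with
\[
f_k(x)=2\eta^{-1}A^{-k}\ell^{-2k}\big(\chi_1\Phi_*e^{-im\phi}\big)(x/\ell^k).\qedhere
\]
\end{proof}

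\end{document}
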